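\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\kk}{\Bbbk}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cl}{\mathbf{Cliff}}
\newcommand{\ind}{\mathbf{Index}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
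\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pa}{\partial}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Geometric cycles for equivariant twisted K-homology]
{Geometric cycles for equivariant twisted K-homology, complex and real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper $G$-CW complex with a graded equivariant twisting $\alpha$, which need not be torsion. We consider the geometric cycles of Wang and Baum--Carey--Wang: $\alpha$-twisted $Spin^c$ $G$-manifolds over $X$ carrying ordinary vector bundles. Our main result is that these cycles, modulo the Baum--Douglas relations, compute Kasparov's equivariant twisted K-homology whenever the Lie group $G$ is compact, almost connected, linear or discrete. The same holds for twisted $Spin$ manifolds and KO-homology. The proof moves a twisted K-class to the locus of eigenlines of a family of unitary operators, where the twisting becomes a Clifford bundle. As applications we obtain an equivariant twisted index theorem and a presentation of the Verlinde ring by geometric cycles.
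\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Baum and Douglas \cite{BD} described the K-homology of a space by $Spin^c$ manifolds with vector bundles, and expressed the Atiyah--Singer index theorem as the agreement of this description with the analytical one. Wang \cite{Wang} gave a twisted version. For a closed manifold $X$ with a twisting $\alpha: X\to K(\ZZ,3)$, his results yield a commutative triangle of isomorphisms
\begin{equation}\label{triangle}
\xymatrix{
& K^*(T^*X,\alpha)\ar[dl]_{\ind_t}\ar[dr]^{\ind_a} &\\
K^{geo}_*(X,\alpha)\ar[rr]^{\mu} && K^a_*(X,\alpha).}
\end{equation}
A cycle for $K^{geo}_*(X,\alpha)$ consists of a closed oriented manifold $M$, a map $f:M\to X$, a trivialization of the Freed--Witten anomaly $W_3(M)+f^*[\alpha]$, and an \emph{untwisted} vector bundle on $M$. Such cycles are called D-cycles in \cite{BCW}.

The triangle has been extended in several directions. Baum, Carey and Wang \cite{BCW} treated CW complexes using a different kind of cycle, a $Spin^c$ manifold with a \emph{twisted} K-class, and asked whether D-cycles give the same group. Liu \cite{Liu} gave a positive answer for countable CW complexes, building on \cite{Wang}. Twisted K-classes are also the coefficients in the model of B\'arcenas \cite{Bar} for proper actions of discrete groups; see \cite[Section 7]{DGL} for finite rank Azumaya bundles. Without a twisting, $\mu$ is known to be an isomorphism for compact Lie groups \cite{BOSW}, for discrete groups \cite{BHS} and for almost connected groups \cite{GMW}.

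Equivariant D-cycles arise in the quantization of group-valued moment maps, where the twisting has infinite order. Loizides \cite[Section 2.1]{Loi} defines their group and the map $\mu$, and records that a proof of its bijectivity has been announced by Baum, Joachim, Khorami and Schick, at least in the non-equivariant case. We know of no proof for equivariant D-cycles. The real analogue of (\ref{triangle}) was proposed in \cite[Section 8]{Wang}.

In this paper we settle the equivariant problem, over $\CC$ and over $\RR$ together. Call a $G$-vector bundle \emph{faithful} if it has constant finite rank and every isotropy group acts faithfully on its fiber.

\vspace{3mm}
\noindent{\bf Main Theorem} (Cf. Theorem \ref{main} and Corollary \ref{index}) {\em Let $G$ be a Lie group and let $X$ be a proper $G$-CW complex whose finite subcomplexes carry faithful vector bundles. This condition holds for every $X$ if $G$ is compact, almost connected, linear or discrete. Then, for every graded equivariant twisting $\alpha$ on $X$, complex or real, the analytical index
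\[
\mu: K^{geo}_*(X,\alpha)\longrightarrow K^a_*(X,\alpha)
\]
is an isomorphism from the group of equivariant D-cycles to equivariant twisted K-homology (KO-homology in the real case). If $X$ is a manifold with a faithful vector bundle, then $\mu$ is the base of a commutative triangle of isomorphisms generalizing (\ref{triangle}).}
\vspace{3mm}

The new case is that of a non-trivial group together with a non-trivial twisting. We make no claim of priority for the trivial group, although our proof in that case is independent of those just cited.

There are three obstacles to the usual arguments. The normal bundle of a D-cycle is not $Spin^c$, so one cannot modify along it to obtain a framed cycle. Equivariant transversality fails, so the Pontrjagin--Thom construction is not available. Finally, a twisting of infinite order has no modules of finite rank.

We get around these as follows. An odd twisted K-class is a family of unitaries $u_x$ with $u_x-1$ compact. On the space of lines on which $u_x=-1$, the twisting has a module of rank one. This space is singular and lies in an infinite dimensional bundle, so we replace it by the zero set of a finite dimensional approximation and keep only its K-theoretic Euler class. Pushing forward gives an operation $T$ on twisted K-theory. A character computation shows that $T$ is the identity wherever the twisting has a module of finite rank, which is always so locally. In the real case we use quaternionic lines.

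Several of the ingredients are borrowed. The locus of lines in the kernel of a Fredholm family is due to Koschorke \cite{Kos}. The recovery of a K-class from the tautological line by a transfer is the Segal--Becker splitting \cite{Seg,Bec}; equivariant versions are in \cite{IK,Sch}. Our approximation is modeled on the Leray--Schauder degree and Dold's fixed point transfer \cite{Dold}. For the trivial group, Khorami \cite{Kho} computed twisted K-homology from the K-homology of the associated projective bundle by homotopy theory, and Hebestreit and Joachim \cite{HJ} split twisted $Spin$ bordism. The reduction to manifolds by a retraction follows \cite{BOSW}.

Section \ref{sec:review} collects the results that we quote. Section \ref{sec:cycles} defines geometric cycles and extends them to certain open manifolds. The operation $T$ is constructed in Section \ref{sec:eigen}, and the main theorem is proved in Section \ref{sec:main}. Applications are given in Section \ref{sec:app}, and Section \ref{sec:final} says what is left open.

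\section{Review of equivariant twisted K-theory}\label{sec:review}

Throughout, $G$ is a second countable Lie group and all actions are proper. Maps, subsets, bundles, metrics and Morita equivalences are understood to be equivariant or invariant. Apart from the $G$-CW complex $X$, base spaces are locally compact, Hausdorff and second countable. A space is \emph{$G$-compact} if its orbit space is compact. Manifolds are smooth and Riemannian, have no boundary unless we say so, and may have components of different dimensions. Continuous maps and vector bundles on manifolds will be smoothed when necessary. We often suppress pull-backs from the notation.

Fix $\kk=\CC$ or $\RR$. Algebras are $\ZZ_2$-graded $C^*$-algebras over $\kk$, and tensor products and opposites are graded. For a Euclidean vector bundle $V$, let $\Cl(V)$ be the Clifford bundle over $\kk$ with $v^2=|v|^2$, and put $\Cl_n=\Cl(\RR^n)$.

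\begin{definition}
A \emph{twisting} is a locally trivial bundle of graded $C^*$-algebras, with a continuous $G$-action, whose fibers have the form $\cK(H)\otimes\Cl_p\otimes\Cl_q^{\op}$ for a non-zero separable graded Hilbert space $H$. We write $B\sim B'$ if two twistings are Morita equivalent over their base. A \emph{trivialization} of $B$ is a Morita equivalence $B\sim\kk$.
\end{definition}

Two trivializations differ by a graded line bundle over $\kk$, and $B\otimes B^{\op}$ has a canonical trivialization. A trivialization of $\Cl(V)$ is a $Spin^c$ structure on a bundle of even rank if $\kk=\CC$, and a $Spin$ structure on a bundle of rank $8j$ if $\kk=\RR$. The sum $8V$ of eight copies of $V$ always has one, because the diagonal map $O(n)\to SO(8n)$ lifts to $Spin(8n)$.

For a twisting $B$ on $N$ and a twisting $\alpha$ on $X$, put
\[
K(N,B)=KK\bigl(\kk,C_0(N,B)\rtimes G\bigr),\qquad
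K^a(X,\alpha)=\varinjlim_{C} KK^G\bigl(C_0(C,\alpha),\kk\bigr),
\]
where $C$ runs over the $G$-compact subsets of $X$. We write $K(N)=K(N,\kk)$. The groups in degree $n$ are $K^a_n(X,\alpha)=K^a(X,\alpha\otimes\Cl_n)$, so it is enough to work in degree zero. We use the following standard properties.

\begin{enumerate}
\item[(I)] ({\bf Exactness and continuity}) Classes pull back along proper maps and extend by zero from open subsets. For $U\subset N$ open, the sequence $K(U,B)\to K(N,B)\to K(N-U,B)$ is part of a long exact sequence. The group $K(N,B)$ is the direct limit of the $K(U,B)$ over open sets $U$ with $G$-compact closure.

\item[(II)] ({\bf Homotopy of twistings}) If $N$ is a manifold, a twisting on $N\times[0,1]$ is Morita equivalent to the pull-back of its restriction to $N\times\{0\}$, by an equivalence which is the identity on $N\times\{0\}$. This follows from the classification of twistings by Borel cohomology; see \cite{AS,DK,FHT,TXL}.

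\item[(III)] ({\bf Thom isomorphism} \cite{Kas}) For a vector bundle $V$ over $N$, let $B_V$ be the twisting $B\otimes\Cl(V)$ on its total space. The Bott element $v\mapsto v\in\Cl(V)$ defines a natural isomorphism
\[
\beta_V:K(N,B)\longrightarrow K(V,B_V),
\]
and $\beta_{V\oplus V'}=\beta_{V'}\beta_V$.

\item[(IV)] ({\bf Stable isomorphism} \cite{MP}) Let $\cK_G=\cK(L^2(G)\otimes\ell^2)$. If $B$ and $B'$ are trivially graded and $B\sim B'$, then $B\otimes\cK_G\cong B'\otimes\cK_G$. The same holds for graded twistings with $\ell^2\oplus(\ell^2)^{\op}$ in place of $\ell^2$.

\item[(V)] ({\bf Reduction to a compact group}) Suppose that $N$ has a faithful vector bundle of rank $m$, with orthonormal frame bundle $\Fr$. Both $G$ and $O(m)$ act freely and properly on $\Fr$. Put $N'=G\backslash\Fr$. Pulling back to $\Fr$ and descending identifies $G$-spaces over $N$ with $O(m)$-spaces over $N'$, and likewise vector bundles, twistings and Morita equivalences. By the symmetric imprimitivity theorem \cite{Rae} it also identifies twisted K-groups, compatibly with (I) and (III). In particular, if $N$ is $G$-compact then $K(N)$ is the Grothendieck group of finite rank $G$-vector bundles over $\kk$.

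\item[(VI)] ({\bf Poincar\'e duality}) For a manifold $N$ with a map $f:N\to X$, put
\[
B_N=\Cl(TN)\otimes f^*\alpha^{\op}.
\]
For a vector bundle $V$ over $N$ this agrees with the notation of (III), up to the contractible choice of a connection and metrics. Such choices will be suppressed. A class in $K(N,B_N)$ comes from $KK^{G\ltimes N}(C_0(C),C_0(N,B_N))$ for some $G$-compact $C\subset N$ \cite[Theorem 4.2]{EM2}. Tensor it over $N$ with $f^*\alpha$, multiply by Kasparov's Dirac class in $KK^G(C_0(N,\Cl(TN)),\kk)$ \cite[Section 4]{Kas}, and push forward along $f$. This defines a homomorphism
\[
PD_N:K(N,B_N)\longrightarrow K^a(X,\alpha),
\]
natural in $X$, with the following properties.
\begin{enumerate}
\item[(a)] It commutes with extension by zero from open subsets of $N$.
\item[(b)] $PD_V\circ\beta_V=PD_N$ for every vector bundle $V$ over $N$.
\item[(c)] If $X=N$ and $f$ is the identity, then $PD_N$ is an isomorphism.
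\end{enumerate}
Properties (a) and (b) express the locality and multiplicativity of the Dirac class. Property (c) is the second duality isomorphism of Emerson and Meyer \cite[Sections 6 and 7]{EM1}, which allows non-compact groups and real or graded algebras; see also \cite{EEK}. Their hypothesis of strong local triviality asks for an isomorphism between the two pull-backs of $\alpha$ to a tubular neighborhood of the diagonal. It holds after stabilization, by (II) and (IV).
\end{enumerate}

\begin{remark}\label{faithful}
A proper $G$-CW complex $X$ has a faithful vector bundle in each of the following cases.
\begin{enumerate}
\item $G$ is linear, that is, it has a faithful finite dimensional representation. Take the product bundle.
\item $G$ is a closed subgroup of an almost connected Lie group $L$. If $L_c\subset L$ is a maximal compact subgroup, there is a map $X\to L/L_c$ \cite{BCH}. Pull back the homogeneous bundle given by a faithful representation of $L_c$.
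\item $G$ is discrete and $X$ is finite \cite[Corollary 2.7]{LO}.
\item $G$ is arbitrary and $X$ is a connected manifold with an effective action. Take $TX$.
\end{enumerate}
Faithful bundles pull back to faithful bundles along any map.
\end{remark}

\section{Geometric cycles and analytical index}\label{sec:cycles}

\begin{definition}\label{cycle}
A \emph{geometric cycle} for $(X,\alpha)$ is a quadruple $(M,f,S,\xi)$, where
\begin{enumerate}
\item $M$ is a $G$-compact manifold and $f:M\to X$ is a continuous map;
\item $S$ is a trivialization of $B_M=\Cl(TM)\otimes f^*\alpha^{\op}$;
\item $\xi\in K(M)$.
\end{enumerate}
The trivialization turns $\xi$ into a class $\sigma=S_*\xi\in K(M,B_M)$, and we may specify $\sigma$ instead of $\xi$.
\end{definition}

Under the hypothesis of the main theorem, $\xi$ is a difference of finite rank vector bundles, by (V). For $\kk=\CC$ these are the D-cycles of \cite{BCW,Loi}. For trivial $G$ they are the cycles of \cite{Wang}, with the homotopy between $W_3(M)$ and $\alpha\circ f$ recorded as a Morita equivalence.

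\begin{definition}
The group $K^{geo}(X,\alpha)$ is the abelian group generated by isomorphism classes of geometric cycles, subject to three relations.
\begin{enumerate}
\item {\bf Sum.} The class $[M,f,S,\xi]$ is additive in $\xi$ and under disjoint union.
\item {\bf Bordism.} Let $\Sigma$ be a $G$-compact manifold with boundary over $X$, with a class in $K(\Sigma)$ and a trivialization of $\Cl(T\Sigma)\otimes(\alpha\otimes\Cl_1)^{\op}$. The outward normal and the canonical trivialization of $\Cl_1\otimes\Cl_1^{\op}$ make $\pa\Sigma$ a geometric cycle. Its class is zero.
\item {\bf Vector bundle modification.} Let $(M,f,S,\sigma)$ be a cycle and let $V$ be a vector bundle over $M$ with a trivialization $S_V$ of $\Cl(V)$. The sphere bundle $\hat M=S(V\oplus\RR)$ contains $V$ as an open subset, and $S\otimes S_V$ trivializes $B_{\hat M}$. Let $\hat\sigma$ be the extension by zero of $\beta_V\sigma$. Then $[M,f,S,\sigma]=[\hat M,f,S\otimes S_V,\hat\sigma]$.
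\end{enumerate}
We put $K^{geo}_n(X,\alpha)=K^{geo}(X,\alpha\otimes\Cl_n)$.
\end{definition}

Relation (3) is often written with the half-spinor Bott bundle on $\hat M$ in place of the Thom class. The two differ by a class pulled back from $M$. Such a class contributes zero, since it extends over the disc bundle.

\begin{proposition}
The analytical index $\mu[M,f,S,\sigma]=PD_M(\sigma)$ is a well-defined natural homomorphism $K^{geo}(X,\alpha)\to K^a(X,\alpha)$.
\end{proposition}

\begin{proof}
The first relation is clear, and the third follows from (VI)(a) and (b). For the second, put $M=\pa\Sigma$ and attach an external collar on which all data are constant. Let $N$ be the interior of the result. By (VI)(a) and (b), $PD_M(\sigma)$ is $PD_N$ of the extension by zero of $\beta_\RR\sigma\in K(M\times(0,1),B_N)$. Under the given equivalence $B_N\sim\Cl_1$, this extension is, up to sign, the image of $\xi|_M$ under the connecting map of $(\Sigma,M)$. It vanishes because $\xi$ is defined on $\Sigma$.
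\end{proof}

We need to attach geometric classes to open manifolds, on which the anomaly $B_N$ is not quite trivial.

\begin{definition}
A twisting $B$ is \emph{tame} if $B\sim\Cl(V)$ for some vector bundle $V$ on its base. A manifold $N$ over $X$ is tame if $B_N$ is tame.
\end{definition}

Open subsets of a tame manifold, and vector bundles over it, are tame.

\begin{proposition}\label{gamma}
For every tame manifold $(N,f)$ over $X$ there is a homomorphism
\[
\gamma_N:K(N,B_N)\longrightarrow K^{geo}(X,\alpha)
\]
with the following properties.
\begin{enumerate}
\item If $(M,f,S,\sigma)$ is a geometric cycle, its class is $\gamma_M(\sigma)$.
\item $\gamma$ commutes with extension by zero from open subsets.
\item $\gamma_V\circ\beta_V=\gamma_N$ for every vector bundle $V$ over $N$.
\item $\mu\circ\gamma_N=PD_N$.
\item If $f'$ is homotopic to $f$, then $(N,f')$ is tame, and the two maps $\gamma$ have the same image.
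\end{enumerate}
\end{proposition}

\begin{proof}
\step{1} Construction when $B_N$ has a given trivialization $S$.

Let $\sigma=S_*\xi$, where $\xi$ comes from an open set $U$ with $G$-compact closure. Consider $G$-compact submanifolds with boundary $\Omega\subset N\times\RR$, of codimension zero, such that
\[
\Omega\cap(U\times\RR)=U\times[-a,a]\quad\text{for some } a>0.
\]
To produce one, take a smooth function $\rho:N\to[0,1]$ with $G$-compact support which is $1$ on $U$, a regular value $c\in(0,1)$ and $b>0$, and put $\Omega=\{(x,t):t^2\le b(\rho(x)-c)\}$. This formula also shows that any two such $\Omega$ lie in the interior of a third.

The product structure on $N\times\RR$ trivializes $B_{\pa\Omega}$ as in the bordism relation, and gives $S$ on the open subset $U\times\{a\}$ of $\pa\Omega$. Let $\gamma_N(\sigma)$ be the class of $\pa\Omega$ with the extension by zero of $\xi$ from $U\times\{a\}$.

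Suppose that $\Omega$ lies in the interior of $\Omega'$. Then $U\times[a,a']$ is open in $\Sigma=\Omega'-\operatorname{int}\Omega$, so the pull-back of $\xi$ extends by zero to $\Sigma$. The boundary of $\Sigma$ is the cycle $\pa\Omega'$ together with the cycle $\pa\Omega$ with its normal reversed. The cylinder on $\pa\Omega$ shows that reversing the normal changes the sign of the class. Hence $\gamma_N(\sigma)$ does not depend on $\Omega$. An $\Omega$ for $U$ also serves for any smaller open set, so by (I) we have a well-defined homomorphism.

Property (2) holds for the restricted trivialization, because an $\Omega$ for an open subset of $N$ is one for $N$. For (1) take $\Omega=M\times[-1,1]$. Property (4) follows from (VI)(a). For (5), extend $S$ along the homotopy by (II) and use the bordism $\pa\Omega\times[0,1]$.

\step{2} Independence of $S$.

By Step 1 it suffices to treat a cycle $(M,f,S,\sigma)$. Any other trivialization is $S\otimes L$ for a graded line bundle $L$. Take $V=M\times\RR^8$ with a trivialization $S_V$. The modification of $(M,f,S,\sigma)$ by $(V,S_V)$ and the modification of $(M,f,S\otimes L,\sigma)$ by $(V,L^{-1}\otimes S_V)$ are the same cycle.

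\step{3} Property (3) when both $B_N$ and $\Cl(V)$ are trivializable.

Modify the cycle $M=\pa\Omega$ of Step 1 by the pull-back of $V$. Then $\hat M$ contains $V|_U$ as an open subset, and $\hat\sigma$ is the extension by zero of $\beta_V\sigma$ from $V|_U$. By (1) and (2),
\[
\gamma_N(\sigma)=\gamma_{\hat M}(\hat\sigma)=\gamma_{V|_U}(\beta_V\sigma)=\gamma_V(\beta_V\sigma).
\]

\step{4} The general case.

Call a vector bundle $\nu$ on $N$ a \emph{complement} if $B_N\otimes\Cl(\nu)$ is trivializable. If $B_N\sim\Cl(V)$ then $7V$ is a complement. Define $\gamma_N=\gamma_\nu\circ\beta_\nu$.

If $\nu'$ is another complement, then $\Cl(\nu')\sim\Cl(\nu)$, so both $\Cl(7\nu\oplus\nu')$ and $\Cl(8\nu)$ are trivializable. The space $8\nu\oplus\nu'$ is the bundle $7\nu\oplus\nu'$ over the total space of $\nu$, and is the bundle $8\nu$ over that of $\nu'$. By Step 3, both definitions equal $\gamma_{8\nu\oplus\nu'}\circ\beta_{8\nu\oplus\nu'}$.

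For any $V$, the bundle $7V\oplus\nu$ is a complement on the total space of $V$, and $8V\oplus\nu$ is a complement on $N$. This proves (3). The other properties follow from Step 1 applied to the total space of $\nu$, using (VI)(b) for (4).
\end{proof}

\section{Eigenlines and the untwisting theorem}\label{sec:eigen}

This section concerns K-theory only. Its purpose is to show that both the classes of twisted K-theory and the relations between them can be moved to tame open sets.

\begin{theorem}\label{untwist}
Let $N$ be a proper $G$-space with a faithful vector bundle, and let $B$ be a twisting on $N$.
\begin{enumerate}
\item The group $K(N,B)$ is generated by the classes $\sigma$ with the following property: for some vector bundle $W$ over $N$, the class $\beta_W\sigma$ is extended by zero from an open set $Y\subset W$ on which $B_W$ is tame.
\item Let $U\subset N$ be an open set on which $B$ is tame, and let $\sigma\in K(U,B)$ have zero image in $K(N,B)$. Then there are a vector bundle $W$ over $N$, an open set $Y\subset W$ on which $B_W$ is tame, and a class
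\[
\tau\in K(Y\cap W|_U,B_W)
\]
whose image in $K(W|_U,B_W)$ is $\beta_W\sigma$ and whose image in $K(Y,B_W)$ is zero.
\end{enumerate}
\end{theorem}

By (V), we may and do assume in this section that $G$ is {\bf compact}. Put $\FF=\CC$ if $\kk=\CC$, and $\FF=\HH$ if $\kk=\RR$.

\begin{lemma}\label{ungrade}
There is a vector bundle $V_0$ over $N$ such that $B\otimes\Cl(V_0\oplus\RR)$ is Morita equivalent to a trivially graded twisting whose fibers are the compact operators on a Hilbert space over $\FF$.
\end{lemma}

\begin{proof}
Tensor $B$ with the Clifford bundle of a trivial bundle of suitable locally constant positive rank. The fibers then become the compact operators on a graded Hilbert space over $\FF$. In each fiber the grading is implemented by exactly two self-adjoint unitary multipliers $\pm\epsilon$. These form a double cover of $N$; let $\lambda$ be the associated real line bundle. The corresponding double cover for $\Cl(\lambda\oplus\RR^7)$ is that of $\lambda$. So, after tensoring with $\Cl(\lambda\oplus\RR^7)$, the fibers have the same type and there is a global invariant choice of $\epsilon$. The algebra bundle itself, graded by left multiplication by $\epsilon$, is then a Morita equivalence with its trivially graded copy.
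\end{proof}

Until the proof of Theorem \ref{untwist}, $Z$ is a locally compact $G$-space and $A$ is a trivially graded twisting on $Z$ as in Lemma \ref{ungrade}, which has been tensored with $\cK_G$. Write
\[
K_1(Z)=K(Z\times(0,1),A).
\]
By the Green--Julg theorem, $K_1(Z)$ is the set of homotopy classes of invariant unitaries $u\in 1+C_0(Z,A)$. The class of $u$ is the index class $[F]$ of the family
\[
F=1-k,\qquad k=t(1-u),\qquad t\in(0,1).
\]
We have $\|F\|\le1$ and
\begin{equation}\label{bound}
|Fv|\ge\max\bigl(|1-2t|,\,1-\|1-u_x\|\bigr)\,|v|,
\end{equation}
so $|Fv|\ge|v|/2$ outside a compact subset of $Z\times(0,1)$.

Let $\cH\subset A$ be the real Hilbert bundle of self-adjoint Hilbert--Schmidt operators. Let $P\subset\cH$ be the bundle of projections of rank one over $\FF$, and normalize the norm $\|\cdot\|_2$ so that these are unit vectors. Put
\[
\cO=\{a\in\cH:\dist(a,P)<1/4\}.
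\]
An element $a\in\cO$ has one simple eigenvalue in $(3/4,5/4)$, and the rest of its spectrum lies in $(-1/4,1/4)$. The spectral projection of that eigenvalue defines a continuous retraction $r:\cO\to P$, and $r(a)$ commutes with $a$.

\begin{definition}
Let $W$ be a vector bundle over $Z$. A bundle map $\phi:W\to\cH$ is \emph{adapted} to $u$ if $\|\phi\|\le1$ and
\[
\|\phi\phi^*b-b\|_2<1/20\quad\text{for all } b=(1-u_x)\pi(1-u_x)^*,\quad x\in Z,\ \pi\in P_x.
\]
\end{definition}

\begin{lemma}\label{adapted}
Given a homotopy of unitaries $u_s$, $s\in[0,1]$, there is a product bundle $W$, with fiber a finite dimensional representation, and a map $\phi:W\to\cH$ adapted to every $u_s$.
\end{lemma}

\begin{proof}
If $\|\phi\|\le 1$, the inequality is automatic when $\|b\|_2<1/20$. Since the operators $1-u_{s,x}$ are compact and vanish at infinity, the remaining elements $b$ form a relatively compact subset of the total space of $\cH$. By the Peter--Weyl theorem, the $G$-finite sections are dense in $C_0(Z,\cH)$. So there are finitely many $G$-finite sections $w_i$ such that each of these $b\in\cH_x$ is within $1/40$ of some $w_i(x)$.

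Let $W$ be the representation they generate, with an invariant inner product, and let $\psi_x:W\to\cH_x$ be evaluation. For $\delta>0$ put $\phi=\psi(\delta+\psi^*\psi)^{-1/2}$. Then $\|\phi\|\le1$ and
\[
\|(1-\phi\phi^*)\psi\|=\|\delta\psi(\delta+\psi^*\psi)^{-1}\|\le\sqrt\delta/2 .
\]
Hence $\|b-\phi\phi^*b\|_2\le1/40+\max_i|w_i|\sqrt\delta/2$, which is less than $1/20$ for small $\delta$.
\end{proof}

Let $\phi$ be adapted to $u$. On the open set $Y=\phi^{-1}(\cO)\subset W$ we have the projection $\pi=r(\phi w)$ and the bundle $D=\pi A\pi$ of algebras isomorphic to $\FF$. The bimodule $\pi A$ gives $A\sim D$. The map
\begin{equation}\label{cliff}
e\longmapsto \check e=\begin{pmatrix}0&e^*\\ e&0\end{pmatrix}
\end{equation}
identifies $\Cl(D)$ with $M_2(D)$, graded by diagonal and off-diagonal entries. Therefore $A\otimes\Cl(W)\sim\Cl(D\oplus W)$ on $Y$, so {\bf $A_W$ is tame on $Y$}. Notice that $Y$ depends on $\phi$ but not on $u$.

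On $Y\times(0,1)$ define sections of $W$ and of $D$ by
\begin{equation}\label{ge}
g=w-\phi^*(k\pi k^*),\qquad e=\pi F\pi .
\end{equation}
If $\phi$ were unitary, their common zeros would be the pairs $(\pi,t)$ with $F\pi=0$, that is, $t=1/2$ and $u=-1$ on the range of $\pi$.

\begin{lemma}\label{compact}
The set of common zeros of $g$ and $e$ is compact.
\end{lemma}

\begin{proof}
At a common zero put $a=\phi w$ and $b=k\pi k^*$. Then $a=\phi\phi^*b$, so $\|a-b\|_2<1/20$. Write $\pi=vv^*$ with $|v|=1$. The equation $e=0$ says that $kv=v+y$, where $y=-Fv$ is orthogonal to $v$. Thus $b=(v+y)(v+y)^*$. Since $a$ commutes with $\pi$,
\[
(1-\pi)(b-a)\pi=yv^*,
\]
and so $|y|<1/20$. It follows that
\[
\|a-\pi\|_2\le\|a-b\|_2+2|y|+|y|^2<1/5 .
\]
The zero set therefore lies in $\{\dist(\phi w,P)\le1/5\}\times(0,1)$, which is closed in $W\times(0,1)$ and contained in $Y\times(0,1)$. Hence it is closed in $W\times(0,1)$. By (\ref{bound}), the inequality $|Fv|<1/2$ confines $(x,t)$ to a compact set. Finally, $|w|\le\|b\|_2<2$.
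\end{proof}

On the module $(\pi A\oplus\pi A)\otimes\Cl(W)$ consider the odd self-adjoint operator $Q=\check e\otimes1+1\otimes g$. Its square is the scalar $|e|^2+|g|^2$, and the identity of the module is locally compact, because $D$ is finite dimensional. By Lemma \ref{compact}, normalizing $Q$ outside a compact neighborhood of its zeros gives a Kasparov cycle. Denote its class by
\[
\kappa_\phi(u)\in K(Y\times(0,1),A_W).
\]
It depends only on $(g,e)$ near the zero set, and is unchanged by homotopies with compact zero set. In particular:
\begin{equation}\label{homotopy}
\kappa_\phi(u_0)=\kappa_\phi(u_1)\ \text{ if $\phi$ is adapted to a homotopy $u_s$};\qquad \kappa_\phi(1)=0 .
\end{equation}
For the first statement apply Lemma \ref{compact} over $Z\times[0,1]$. For the second note that $e=\pi$ when $u=1$.

Define $T(u)\in K_1(Z)$ by requiring that $\beta_WT(u)$ be the extension by zero of $\kappa_\phi(u)$ to $W\times(0,1)$.

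\begin{proposition}\label{natural}
The class $T(u)$ depends only on the class of $u$. The resulting map of sets $T:K_1(Z)\to K_1(Z)$ commutes with extension by zero from open subsets and with restriction to closed subsets.
\end{proposition}

\begin{proof}
Let $\phi:W\to\cH$ and $\phi':W'\to\cH$ be adapted to $u$. Define $\phi_\vartheta$ on $W\oplus W'$ by
\[
\phi_\vartheta(w,w')=\cos\vartheta\,\phi w+\sin\vartheta\,\phi'w',\qquad\vartheta\in[0,\pi/2].
\]
Then $\phi_\vartheta\phi_\vartheta^*=\cos^2\vartheta\,\phi\phi^*+\sin^2\vartheta\,\phi'\phi'^*$, so this family is adapted to $u$ over $Z\times[0,\pi/2]$. The two ends therefore give the same class on $(W\oplus W')\times(0,1)$. At $\vartheta=0$ the section $g$ is $(g(w),w')$ and $e$ is independent of $w'$, so the class is the extension of $\beta_{W'}\kappa_\phi(u)$. Similarly, at the other end it is the extension of $\beta_W\kappa_{\phi'}(u)$. Thus $T(u)$ is independent of $\phi$. Homotopy invariance follows from Lemma \ref{adapted} and (\ref{homotopy}).

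An adapted map restricts to an adapted map over any open or closed subset, and $e$ has no zeros where $u=1$. This proves the last assertion.
\end{proof}

Say that $A$ is \emph{finite} on $Z$ if it is Morita equivalent, disregarding gradings, to a bundle of finite dimensional algebras. A tame twisting is finite.

\begin{proposition}\label{identity}
If $A$ is finite on $Z$, then $T$ is the identity of $K_1(Z)$.
\end{proposition}

\begin{proof}
\step{1} Reduction to a universal identity.

By (IV), $A\cong A_0\otimes\cK_G$ with $A_0$ of finite rank. Hence every class is represented by a unitary $u\in1+C_0(Z,pAp)$, where $p$ is a nowhere vanishing invariant section of finite rank projections. We may treat separately each open and closed set on which $p$ has a given rank $n$. Let $W$ be the self-adjoint part of $pAp$. The inclusion $\phi:W\to\cH$ is adapted to $u$, and all terms in (\ref{ge}) lie in $pAp$. Under the equivalence $pAp\sim A$, both $T(u)$ and $[F]$ are therefore the classes constructed from $pAp$.

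Let $E=\FF^n$, and let $\Gamma$ be its unitary group, $U(n)$ or $Sp(n)$. The bundle $pAp$ is associated, with fiber $\End E$, to an equivariant principal bundle for $P\Gamma=\Gamma/\text{center}$. Put
\[
\BB=\{F\in\End E:\|F\|\le1\},\qquad \BB_0=\{F\in\BB:|Fv|\ge|v|/2\text{ for all }v\}.
\]
From now on $W$, $P$ and $\cO$ refer to the single algebra $\End E$. On $(\BB-\BB_0)\times\cO$ consider
\[
g=a-(1-F)\pi(1-F)^*,\qquad e=\pi F\pi,\qquad \pi=r(a).
\]
We shall see in Step 2 that their zero set is compact. As before they define a class $T(F)$ in the $P\Gamma$-equivariant group $K(\BB-\BB_0,\End E)$. This group also contains the index class $[F]$. By (\ref{bound}), the two classes on $Z\times(0,1)$ are obtained from these by pull-back and extension by zero. So it suffices to prove $T(F)=[F]$ in the universal case. We may do this $\Gamma$-equivariantly, since the $P\Gamma$-equivariant group is the direct summand on which the center acts trivially.

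\step{2} $T(F)$ is a push-forward from projective space.

Let $\ell$ be the range of $\pi$. Write $F\pi=e+c$, where $c=(1-\pi)F\pi\in\Hom(\ell,\ell^\perp)$. The map $c\mapsto c+c^*$ identifies $\Hom(\ell,\ell^\perp)$ with $T_\pi P$. The normal space $\nu_\pi\subset W$ consists of the operators commuting with $\pi$, and $a\mapsto(\pi,a-\pi)$ is a tubular neighborhood map near $P$. Expanding $g$, we find that $g=g_1$, where
\[
g_s=(a-\pi)+(c+c^*)+s\,(e+e^*-F\pi F^*),\qquad s\in[0,1].
\]
When $e=0$ we have $F\pi F^*=cc^*\in\nu_\pi$, so the component of $g_s$ in $T_\pi P$ is $c+c^*$. Hence, for every $s$, the common zeros of $g_s$ and $e$ form the compact set $\{a=\pi,\ F\pi=0\}$. We may thus replace $g$ by $g_0=(a-\pi)+(c+c^*)$.

The term $a-\pi$ is the Bott element of $\nu$. So the class of $(g_0,e)$ is the extension by zero of $\beta_\nu(y)$, where
\[
y\in K\bigl((\BB-\BB_0)\times P,\ \End E\otimes\Cl(TP)\bigr)
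\]
is the class of the pair $(c,e)$. Applying $\beta_\nu$, extending by zero to $W$ and applying $\beta_W^{-1}$ is the definition of the Gysin map $q_!$ of the projection $q$ along $P$. Therefore $T(F)=q_!(y)$.

\step{3} Computation of $q_!(y)$.

Let $d=\dim_\RR\FF$, and let $K^*_\Gamma$ denote equivariant K-theory over $\kk$. The Morita equivalence $\End E\sim\FF$ identifies $K(\,\cdot\,,\End E)$ with the K-theory of equivariant $\FF$-vector bundles, which is $K^d_\Gamma$. It sends the modules $\pi\End E$ and $\End E$ to $\ell$ and $E$.

For an $\FF$-line $\ell$ and an $\FF$-space $J$ of dimension $m$, there is a Thom class
\[
\theta(\ell,J)\in K^{dm}(\Hom(\ell,J)),
\]
equivariant for the unitary groups of $\ell$ and $J$, which is multiplicative in $J$ and is the tautological complex $[\ell\to J]$ when $m=1$. For $\FF=\CC$, take the Koszul complex of $\Hom(\ell,J)$ tensored with $\ell^{\otimes m}$. For $\FF=\HH$, take the $Spin$ Thom class. Indeed, when $m=1$, formula (\ref{cliff}) exhibits $\ell\oplus J$ as the spinor module. This orients $\Hom(\ell,J)$ for all $m$, and the $Spin$ structures exist, are unique and are multiplicative because products of symplectic groups are simply connected.

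Orient $TP$ by $\theta(\ell,\ell^\perp)$. Then $y$ is the product of the pull-backs of $\theta(\ell,\ell^\perp)$ along $c$ and of $\theta(\ell,\ell)$ along $e$. That is, $y$ is the pull-back of $\theta(\ell,E)$ along the section $F|_\ell$.

In this form the construction has more symmetry. Let $E'$ be a second copy of $E$, with unitary group $\Gamma'$, and regard $\BB$ as the unit ball of $\Hom(E,E')$. The classes
\[
q_!\bigl((F|_\ell)^*\theta(\ell,E')\bigr),\quad [F:E\to E']\quad\in\ K^d_{\Gamma\times\Gamma'}(\BB,\BB_0)
\]
restrict to $T(F)$ and $[F]$ on the diagonal subgroup. We show that they are equal.

The ball $\BB$ is equivariantly contractible. By polar decomposition, $\BB_0$ deformation retracts onto the space of unitaries, which is $(\Gamma\times\Gamma')/\Gamma$. The restriction $K^*_{\Gamma\times\Gamma'}(pt)\to K^*_\Gamma(pt)$ is split surjective. By the exact sequence of the pair, evaluation at $F=0$ is therefore injective:
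\[
K^d_{\Gamma\times\Gamma'}(\BB,\BB_0)\hookrightarrow K^d_{\Gamma\times\Gamma'}(pt).
\]
The target is the Grothendieck group of representations over $\FF$, so its elements are determined by their complex characters on a maximal torus. Complexification commutes with products and Gysin maps.

Under the torus, $E$ and $E'$ split into $\FF$-lines, with complex characters $x_1,\dots,x_n$ and $z_1,\dots,z_n$. The fixed points in $P$ are the $n$ coordinate lines of $E$. At the $i$-th of them, the Euler class of $\theta(\ell,E')$ is $\prod_j(x_i-z_j)$ and that of $TP$ is $\prod_{j\ne i}(x_i-x_j)$. By the localization formula \cite{AS2}, the first class has character
\[
\sum_{i=1}^n\frac{\prod_j(x_i-z_j)}{\prod_{j\ne i}(x_i-x_j)}=\sum_ix_i-\sum_jz_j .
\]
To see this identity, note that the left side is the sum of the finite residues of $\prod_j(\zeta-z_j)/\prod_j(\zeta-x_j)$, and the right side is the coefficient of $\zeta^{-1}$ in its expansion at infinity. The right side is the character of $E-E'$, which is the value of $[F]$ at $F=0$.
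\end{proof}

\begin{proof}[Proof of Theorem \ref{untwist}]
Choose $V_0$ as in Lemma \ref{ungrade}. Let $Z$ be its total space, and let $A$ be the stabilized trivially graded twisting provided by that lemma. Identify $\RR$ with $(0,1)$. The Thom isomorphism gives $K(N,B)\cong K_1(Z)$, and likewise over open subsets of $N$. If $W$ is a product bundle over $Z$, then $W\times(0,1)$ is the total space of a vector bundle over $N$. So every class $T(\sigma)$ has the property in (1), with the tame open set $Y\times(0,1)$.

\medskip\noindent{\bf Part (1).} Let $I\subset K_1(Z)$ be the subgroup generated by the image of $T$. We show that $I=K_1(Z)$.

Every $x\in Z$ has an invariant neighborhood on which $A$ is finite. To see this, choose a non-zero $G_x$-invariant projection in $A_x$ and extend it to an invariant self-adjoint section of $A$. Near the orbit of $x$, functional calculus turns this section into a nowhere vanishing projection $p$, and there $A\sim pAp$.

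By (I), each class of $K_1(Z)$ comes from a class $\sigma\in K_1(O)$, where $O=O_1\cup\dots\cup O_j$ and $A$ is finite on each open set $O_i$. We use induction on $j$, the case $j=0$ being trivial. Put $O'=O_1\cup\dots\cup O_{j-1}$. The set $O-O'$ is closed in $O$ and contained in $O_j$. By Propositions \ref{natural} and \ref{identity}, $\sigma-T\sigma$ restricts to zero on $O-O'$. It therefore comes from $K_1(O')$, and by induction its image in $K_1(Z)$ lies in $I$. The image of $T\sigma$ lies in $I$ by Proposition \ref{natural}. So the image of $\sigma$ does too.

\medskip\noindent{\bf Part (2).} Let $O\subset Z$ be the preimage of $U$. Then $A$ is finite on $O$. Represent $\sigma$ by a unitary $u$ on $O$, and extend it by $1$ to $Z$. By hypothesis there is a homotopy $u_s$ from $u$ to $1$ over $Z$. Choose $\phi:W\to\cH$ adapted to the whole homotopy by Lemma \ref{adapted}, and put $Y=\phi^{-1}(\cO)$. Let
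\[
\tau=\kappa_{\phi|_O}(u)\in K\bigl((Y\cap W|_O)\times(0,1),A_W\bigr).
\]
Its extension to $W|_O\times(0,1)$ is $\beta_WT\sigma=\beta_W\sigma$, by Proposition \ref{identity}. Its extension to $Y\times(0,1)$ is $\kappa_\phi(u)=\kappa_\phi(1)=0$, by (\ref{homotopy}).
\end{proof}

\section{Geometric K-homology = Analytical K-homology}\label{sec:main}

We return to an arbitrary Lie group $G$.

\begin{theorem}\label{main}
Let $X$ be a proper $G$-CW complex whose finite subcomplexes carry faithful vector bundles. For every twisting $\alpha$ on $X$, over $\CC$ or over $\RR$, and for every $n$, the map
\[
\mu:K^{geo}_n(X,\alpha)\longrightarrow K^a_n(X,\alpha)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Replacing $\alpha$ by $\alpha\otimes\Cl_n$, we may take $n=0$. In Steps 1 and 2, $X=N$ is a manifold, not necessarily $G$-compact, with a faithful vector bundle of rank $m$. Vector bundles over $N$ and their open subsets are regarded as manifolds over $N$ through the projection.

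\step{1} $\mu$ is surjective for $N$.

The map $PD_N$ is onto by (VI)(c). So it suffices to show that $PD_N(\sigma)$ is in the image of $\mu$ for each generator $\sigma$ in Theorem \ref{untwist}(1), applied to $B=B_N$. Let $\beta_W\sigma$ be the extension by zero of $\tau\in K(Y,B_Y)$, with $Y$ tame. By Proposition \ref{gamma}(4) and (VI),
\[
\mu(\gamma_Y\tau)=PD_Y(\tau)=PD_W(\beta_W\sigma)=PD_N(\sigma).
\]

\step{2} $\mu$ is injective for $N$.

Let $\mu(x)=0$. By the sum relation, $x$ is the class of a single cycle $(M,f,S,\sigma_0)$. By (II) and the bordism relation we may take $f$ to be smooth.

We first embed $M$ in a vector bundle over $N$. In the notation of (V), $M'=G\backslash f^*\Fr$ is a compact $O(m)$-manifold. By the Mostow--Palais theorem it embeds in a representation $R$ of $O(m)$. Since $f^*\Fr=\Fr\times_{N'}M'$, this gives an embedding of $f^*\Fr$ in $\Fr\times R$. Dividing by $O(m)$, we obtain an embedding of $M$ in $V=\Fr\times_{O(m)}R$ whose composite with the projection $q:V\to N$ is $f$.

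Let $U\subset V$ be a tubular neighborhood of $M$, identified with the normal bundle $\nu$. Map $U$ to $N$ by the projection to $M$ followed by $f$. For this map $U$ is tame, and $x=\gamma_U(\beta_\nu\sigma_0)$ by Proposition \ref{gamma}(1) and (3). Radial scaling is a homotopy from this map to $q|_U$. By Proposition \ref{gamma}(5), the manifold $(U,q)$ is tame and
\[
x=\gamma_U(\sigma)\quad\text{for some }\sigma\in K(U,B_V),
\]
where from now on $U$ is mapped to $N$ by $q$.

Let $\bar\sigma\in K(V,B_V)$ be the extension of $\sigma$. Then
\[
0=\mu(x)=PD_V(\bar\sigma)=PD_N(\beta_V^{-1}\bar\sigma),
\]
so $\bar\sigma=0$ by (VI)(c). Apply Theorem \ref{untwist}(2) to the open subset $U$ of the space $V$, and let $W$, $Y$ and $\tau$ be as in that statement. The manifolds $W|_U$ and $Y$ are both tame. By Proposition \ref{gamma}(2) and (3),
\[
x=\gamma_U(\sigma)=\gamma_{W|_U}(\beta_W\sigma)=\gamma_{Y\cap W|_U}(\tau)=\gamma_Y(0)=0 .
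\]

\step{3} Finite complexes.

Let $X$ be finite, with a faithful vector bundle of rank $m$ and frame bundle $\Fr$. We claim that $X$ is a retract of a proper $G$-manifold.

Over a cell $G/H\times D^j$ the frame bundle is $(G\times O(m))/H\times D^j$. Hence $X'=G\backslash\Fr$ is a finite $O(m)$-CW complex. It is therefore a retract of an invariant open subset $O$ of a representation of $O(m)$ \cite{Jaw}. Pull back $\Fr\to X'$ along the retraction to get an $O(m)$-equivariant principal $G$-bundle $\mathcal Q\to O$.

This bundle can be smoothed. By the slice theorem \cite{Pal} for the proper action of $G\times O(m)$ on $\mathcal Q$, the base is covered by invariant open sets over which $\mathcal Q$ is pulled back from a homogeneous bundle $(G\times O(m))/H\to O(m)/H$. After shrinking $O$, finitely many suffice. Replace the maps to $O(m)/H$ by homotopic smooth maps. Then glue the pieces one at a time, replacing each gluing isomorphism by a homotopic smooth one. This does not change the isomorphism class of $\mathcal Q$.

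The space $\mathcal Q$ contains $\Fr$ and retracts onto it, so $O(m)$ acts freely on $\mathcal Q$. Thus $N=\mathcal Q/O(m)$ is a proper $G$-manifold which retracts onto $X=\Fr/O(m)$, as claimed.

Pull back $\alpha$ and the faithful bundle to $N$ along the retraction. By naturality, the map $\mu$ for $X$ is a retract of the map $\mu$ for $N$. The latter is an isomorphism by Steps 1 and 2, and hence so is the former.

\step{4} The general case.

Cycles and bordisms are $G$-compact, so their images lie in finite subcomplexes. Both sides of $\mu$ are therefore the direct limits of their values on finite subcomplexes, and Step 3 applies.
\end{proof}

Together with Remark \ref{faithful}, this proves the first assertion of the main theorem.

\section{The topological index and applications}\label{sec:app}

Let $X$ be a manifold with a faithful vector bundle. The group $K(X,B_X)$ is the group of twisted symbol classes. For $\kk=\CC$ the Thom isomorphism identifies it with $K(T^*X,\alpha^{\op})$. The analytical index of a symbol class is $\ind_a=PD_X$. By Theorem \ref{untwist}(1), any symbol class can be written as a finite sum $\sigma=\sum_i\beta_{W_i}^{-1}(\bar\tau_i)$, where $\bar\tau_i$ is the extension by zero of a class $\tau_i$ on a tame open set $Y_i\subset W_i$. Define the topological index by
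\[
\ind_t(\sigma)=\sum_i\gamma_{Y_i}(\tau_i).
\]
No differential operator enters this definition.

\begin{corollary}\label{index}
The topological index does not depend on the choices made, and
\[
\xymatrix{
& K(X,\Cl(TX)\otimes\alpha^{\op})\ar[dl]_{\ind_t}\ar[dr]^{\ind_a} &\\
K^{geo}(X,\alpha)\ar[rr]^{\mu} && K^a(X,\alpha)}
\]
is a commutative triangle of isomorphisms. In particular, for any twisting $B$ on $X$, every class in $K(X,B)$ is Poincar\'e dual to a geometric cycle for the twisting $\Cl(TX)\otimes B^{\op}$, and this cycle is unique up to the three relations.
\end{corollary}

\begin{proof}
Step 1 in the proof of Theorem \ref{main} gives $\mu\circ\ind_t=\ind_a$ for any choices. Both $\mu$ and $\ind_a$ are isomorphisms. For the last statement take $\alpha=\Cl(TX)\otimes B^{\op}$, so that $B_X\sim B$.
\end{proof}

The real case of Theorem \ref{main} contains the statement expected in \cite[Section 8]{Wang}, now with a group acting.

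\begin{corollary}
Let $G$ be compact, let $X$ be a $G$-CW complex, and let $\alpha$ be an equivariant bundle of real compact operators on $X$, with class $[\alpha]\in H^2_G(X,\ZZ_2)$. Then the equivariant twisted KO-homology of $(X,\alpha)$ in degree $n$ is generated by closed oriented $G$-manifolds $f:M\to X$ of dimension $n$ modulo $8$, equipped with a trivialization of $w_2^G(M)+f^*[\alpha]$ and a real $G$-vector bundle. The sum, bordism and $Spin$ vector bundle modification relations are a complete set of relations.
\end{corollary}

\begin{proof}
A trivialization of $\Cl(TM)\otimes(f^*\alpha\otimes\Cl_n)^{\op}$ over $\RR$ exists only if $\dim M\equiv n$ modulo $8$. It then amounts to an invariant orientation and an equivariant $\alpha$-twisted $Spin$ structure. Apply Theorem \ref{main}.
\end{proof}

Finally we give an example with a twisting of infinite order. Let $G$ be compact, simple and simply connected, acting on itself by conjugation, with dual Coxeter number $h^\vee$. For $k>0$ let $\alpha$ be a complex twisting with class $k+h^\vee\in H^3_G(G,\ZZ)\cong\ZZ$. The Freed--Hopkins--Teleman theorem \cite{FHT}, in the form stated in \cite[Section 3]{Loi}, says that $K^a_1(G,\alpha)=0$ and that $K^a_0(G,\alpha)$ is the level $k$ Verlinde ring $R_k(G)$. The inclusion of the identity element induces the quotient map $R(G)\to R_k(G)$. Theorem \ref{main} turns this into a statement about manifolds.

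\begin{corollary}
We have $K^{geo}_0(G,\alpha)\cong R_k(G)$ and $K^{geo}_1(G,\alpha)=0$. Thus the three relations carry every even D-cycle over $G$ to a virtual representation placed at the identity, which is unique modulo the Verlinde ideal. They carry every odd D-cycle to zero.
\end{corollary}

\section{Final remarks}\label{sec:final}

The faithful vector bundle is used to reduce Theorem \ref{untwist} to a compact group, to embed cycles in vector bundles, to present $X$ as a retract of a manifold, and to represent $K(M)$ by bundles of finite rank. There are Lie groups with infinitely many components whose proper actions have too few vector bundles \cite[Section 5]{LO}. We have not decided whether $\mu$ is an isomorphism for such actions.

We have also not shown that $T$ is the identity for every twisting. The proof of Theorem \ref{untwist} needs only its naturality and Proposition \ref{identity}. A direct proof of the identity in general would reduce the sum defining $\ind_t$ to a single term.

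\end{document}
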